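# A short proof of the scaling limit for Vlasov equations with electrostatic fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo proved that a small-scale random electric field in the Vlasov–Poisson equation produces diffusion in velocity in the limit. We give a short, self-contained proof. The densities lie in a weakly compact set. Up to an arbitrarily small multiple of one plus the kinetic energy, the nonlinear term is a continuous function on this set, so the limit follows from the definition of convergence in law. The only property of the Coulomb force that this uses is integrability. The same argument also gives existence of the stochastic solutions.

## 1. Introduction

### 1.1 Setting

Let $Z=\mathbb T^3\times\mathbb R^3$, with points $z=(x,v)$ and $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for Lebesgue norms and integral pairings on $Z$ or $\mathbb T^3$, and $\Rightarrow$ for convergence in law. For $g\ge0$ on $Z$ put
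$$\rho_g(x)=\int g(x,v)\,dv,\qquad K(g)=\int |v|^2g\,dz .$$
Fix $T,\kappa>0$ and $B\in\mathbb R$, and let $Jv=B\,v\times e_3$. Fix an initial density
$$0\le f_0\in L^1\cap L^3(Z),\qquad K(f_0)<\infty .$$

A *noise* is a sequence of continuous vector fields $\sigma_k:\mathbb T^3\to\mathbb R^3$ whose covariance satisfies
$$\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y),\qquad Q(0)=2\kappa I .$$
Thus $\sum_k|\sigma_k(x)|^2=6\kappa$ and $|Q|\le6\kappa$. The noise is *smooth* if $Q$ and the $\sigma_k$ are smooth.

Given a force kernel $F\in L^1(\mathbb T^3;\mathbb R^3)$, we consider the Itô equation
$$df+\big[v\cdot\nabla_xf+(F*\rho_f+Jv)\cdot\nabla_vf\big]dt+\sum_k\sigma_k\cdot\nabla_vf\,dW^k=\kappa\Delta_vf\,dt \tag{1}$$
and the deterministic equation
$$\partial_tf+v\cdot\nabla_xf+(F*\rho_f+Jv)\cdot\nabla_vf=\kappa\Delta_vf . \tag{2}$$
The Coulomb case is $F=\nabla G$, where $G$ is the Green function of $\mathbb T^3$.

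Solutions take values in
$$S=\{g\ge0:\ \|g\|_p\le\|f_0\|_p\ \text{ for all }1\le p\le3\},$$
which we equip with the weak topology of $L^2(Z)$. Let $\mathcal X\subset C([0,T];S)$ be the set of paths starting at $f_0$.

For a test function $\phi\in C_c^\infty(Z)$, which we suppress from the notation, define
$$A_g(x)=\int g(x,v)\nabla_v\phi(x,v)\,dv,$$
$$b_F(g)=\langle g,\ v\cdot\nabla_x\phi+Jv\cdot\nabla_v\phi+\kappa\Delta_v\phi\rangle+\langle A_g,F*\rho_g\rangle ,$$
$$M^F_t(f)=\langle f_t-f_0,\phi\rangle-\int_0^tb_F(f_s)\,ds .$$
By (6) below, $M^F(f)$ is well defined for every $f\in\mathcal X$ with $\int_0^TK(f_t)\,dt<\infty$. Such a path is a *weak solution of* (2) if $M^F(f)=0$ for all $\phi$.

A *weak solution of* (1) is an adapted process with such paths, on some filtered probability space carrying independent Brownian motions $W^k$, such that for every $\phi$, almost surely,
$$M^F_t(f)=\sum_k\int_0^t\langle A_{f_s},\sigma_k\rangle\,dW^k_s,\qquad 0\le t\le T. \tag{3}$$
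Weak continuity in time is no restriction, since it follows from these identities.

### 1.2 Results

**Theorem 1 (scaling limit).** *Let $F\in L^1$. For $N\ge1$, let $f^N$ be a weak solution of (1) for a noise with covariance $Q_N$. Assume that $\|Q_N\|_1\to0$ and*
$$\sup_N\ \sup_{t\le T}\ \mathbb E K(f^N_t)<\infty . \tag{4}$$
*Then the laws of $f^N$ are tight in $C([0,T];H^{-\epsilon}_{\rm loc}(Z))$ for every $\epsilon>0$. Every subsequential limit in law $\bar f$ is almost surely a weak solution of (2) with initial datum $f_0$. In particular $\bar f$ takes values in $S$. Any bound $\sup_N\mathbb E K(f^N_t)^q\le C_q$, $q\ge1$, passes to $\bar f$.*

**Theorem 2 (existence).** *Let $F=\nabla G\in L^1$, where $G\in L^{3/2}(\mathbb T^3)$ is even. For every smooth noise, (1) has a weak solution such that*
$$\mathbb E\sup_{t\le T}K(f_t)^q\le C_q\qquad\text{for all }q\ge1 .$$
*The constant $C_q$ depends only on $q,T,\kappa,f_0,G$, and not otherwise on the noise.*

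### 1.3 Previous work and what is new

The Coulomb case is due to Flandoli and Luo [5, Theorems 1.2 and 1.1], and theirs is the only earlier proof I know of. The scaling mechanism goes back to Galeati [6]. Bardos and Besse [2] obtained velocity diffusion in a different regime. Bedrossian and Papathanasiou [3] proved local well-posedness of stochastic Vlasov–Poisson equations for regular data.

Theorems 1 and 2 contain both theorems of [5]. The Green function is admissible because $|G|\lesssim|x|^{-1}$ and $|\nabla G|\lesssim|x|^{-2}$. The solutions $f^N$ in [5] are those satisfying, uniformly in $N$, the bounds (a′) and (b′) of [5, Section 4]; see also the paragraph after [5, Theorem 1.2]. The first bound says that $f^N_t\in S$, and the second implies (4). As in [5], no uniqueness is claimed for (2).

The proof of the scaling limit in [5] uses:

- a singular-integral estimate of Horst and Hunze [8];
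- Fourier estimates for time increments in a negative Sobolev space, with fourth moments of the energy;
- Simon's compactness theorem and Skorokhod's representation theorem;
- elliptic regularity, Sobolev embedding and a fractional product rule, to pass to the limit in the nonlinear term.

**The main contribution here is a proof of Theorem 1 without any of these steps.** Tightness becomes a statement about real-valued processes. The nonlinear term is handled by one truncation (Lemma 4), and no regularity or compactness of the electric field is proved or used. Section 2 is the entire proof.

Section 3 proves Theorem 2, so that nothing is borrowed from [5]. There the classical Liouville theorem and a Picard iteration replace the appeal in [5] to the theory of stochastic flows and to [4].

The shorter argument also gives more. Theorem 1 allows every integrable force and needs only the first moment of the energy. Theorem 2 allows attractive as well as repulsive interactions. For the Coulomb force, $L^3$ can be lowered to $L^2$ (Section 4).

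Several ingredients are known, and are reproved below. The density bound in Lemma 3 is classical (see [8]), and so is the idea of cutting off the kernel [1, 8]. The covariance identity in (7) and the energy identity (11) appear in [5]. The identification of the stochastic integral in Section 3.3 follows the method of [7]. Otherwise we use only textbook analysis and stochastic calculus.

## 2. Proof of the scaling limit

In this section, constants $C$ may depend on the fixed data and on $\phi$. They never depend on the noise, except through $\kappa$.

### 2.1 The state space

The set $S$ is convex, closed and bounded in $L^2$, hence weakly compact. Choose test functions $\phi_j$ that are dense in the unit ball of $L^2$. The topology of $S$ is given by the metric
$$d(g,g')=\sum_{j\ge1}2^{-j}|\langle g-g',\phi_j\rangle| ,$$
and $\mathcal X$ is a Polish space.

By Rellich's theorem the inclusion $S\to H^{-\epsilon}_{\rm loc}$ is continuous, hence a homeomorphism onto a compact set. So $\mathcal X$ is a closed topological subspace of $C([0,T];H^{-\epsilon}_{\rm loc})$, and it suffices to prove Theorem 1 in $\mathcal X$.

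The function $K(g)=\sup_R\langle g,|v|^2\mathbf 1_{|v|\le R}\rangle$ is lower semicontinuous on $S$. Therefore $f^n\Rightarrow f$ in $\mathcal X$ implies, for $q\ge1$,
$$\mathbb E K(f_t)^q\le\liminf_n\mathbb E K(f^n_t)^q,\qquad \mathbb E\sup_tK(f_t)^q\le\liminf_n\mathbb E\sup_tK(f^n_t)^q . \tag{5}$$

### 2.2 The drift is almost continuous

**Lemma 3.** *For $g\in S$ we have $\|A_g\|_3\le C$ and $\|\rho_g\|_{3/2}^2\le12\|f_0\|_3\,K(g)$.*

*Proof.* Put $a(x)=\|g(x,\cdot)\|_{L^3(\mathbb R^3)}$ and $e(x)=\int|v|^2g\,dv$. Hölder's inequality in $v$ gives $|A_g|\le Ca$, which proves the first bound.

Splitting the velocity integral at $|v|=r$ gives $\rho_g\le3r^2a+r^{-2}e$ for all $r>0$. Hence $\rho_g\le\sqrt{12\,ae}$. Hölder's inequality with $\frac23=\frac16+\frac12$ yields $\|\rho_g\|_{3/2}^2\le12\|a\|_3\|e\|_1$. ∎

The exponents $3$ and $3/2$ are conjugate. Since $\|h*u\|_p\le\|h\|_1\|u\|_p$, the force term and the noise term are both controlled by the $L^1$ norm of their kernel:
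$$|\langle A_g,F*\rho_g\rangle|\le\|A_g\|_3\|F\|_1\|\rho_g\|_{3/2}\le C\|F\|_1\,(1+K(g))^{1/2}, \tag{6}$$
$$\sum_k\langle A_g,\sigma_k\rangle^2=\langle A_g,Q*A_g\rangle\le\|Q\|_1\|A_g\|_2^2\le C\|Q\|_1 . \tag{7}$$

**Lemma 4.** *For every $F\in L^1$ and $\delta>0$ there is a continuous function $\beta:S\to\mathbb R$ such that*
$$|b_F(g)-\beta(g)|\le\delta\,(1+K(g))\qquad\text{whenever }K(g)<\infty .$$

*Proof.* Cut off both the force and the velocities at the same level $R$:
$$F_R=F\,\mathbf 1_{|F|\le R},\qquad \rho^R_g=\int_{|v|\le R}g\,dv .$$
Define $\beta$ like $b_F$, with $F_R*\rho_g^R$ in place of $F*\rho_g$.

The linear part of $\beta$ is weakly continuous. The quadratic part is $\langle g,Hg\rangle$, where $H$ is the integral operator on $L^2(Z)$ with kernel
$$(x,v;y,u)\mapsto\nabla_v\phi(x,v)\cdot F_R(x-y)\,\mathbf 1_{|u|\le R}.$$
This kernel is bounded and compactly supported, so $H$ is compact. Hence $\beta$ is continuous on $S$.

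For the error, write
$$F*\rho_g-F_R*\rho^R_g=(F-F_R)*\rho_g+F_R*(\rho_g-\rho^R_g).$$
Since $\|\rho_g-\rho_g^R\|_1\le K(g)/R^2$, the last term is bounded pointwise by $K(g)/R$. With (6) this gives
$$|b_F(g)-\beta(g)|\le C\big(\|F-F_R\|_1+R^{-1}\big)(1+K(g)).$$
Take $R$ large. ∎

In particular $b_F$ is a Borel function on $\{K<\infty\}$.

### 2.3 Passing to the limit

For Theorem 1, the next proposition is needed only with $F_n=F$ and without the variables $\xi^n$. The extra generality is used for Theorem 2.

**Proposition 5.** *Let $F_n\to F$ in $L^1$. Let $f^n$ be a weak solution of (1) with force $F_n$ and any noise, possibly depending on $n$. Assume $\sup_{n,t}\mathbb EK(f^n_t)<\infty$.*

*(i) The laws of $f^n$ are tight in $\mathcal X$.*

*(ii) Suppose $(f^n,\xi^n)\Rightarrow(f,\xi)$, where the $\xi^n$ take values in a Polish space. Then*
$$\big(f^n,\xi^n,M^{F_n}(f^n)\big)\Rightarrow\big(f,\xi,M^F(f)\big),$$
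*with the last component in $C[0,T]$.*

*Proof.* (i) Write $\langle f^n_t-f_0,\phi\rangle=D^n_t+M^n_t$, where $D^n_t=\int_0^tb_{F_n}(f^n_s)\,ds$ and $M^n=M^{F_n}(f^n)$. Uniformly in $n$,
$$\mathbb E|D^n_t-D^n_s|^2\le C|t-s|^2,\qquad \mathbb E|M^n_t-M^n_s|^4\le C|t-s|^2 . \tag{8}$$
The first bound follows from (6), Cauchy–Schwarz and the energy bound. The second follows from (3), (7), $|Q|\le6\kappa$ and the Burkholder–Davis–Gundy (BDG) inequality.

By Kolmogorov's criterion, $(D^n)$ and $(M^n)$ are tight in $C[0,T]$. Hence so is $(\langle f^n,\phi\rangle)$.

Given $\eta>0$, choose compact sets $\mathcal C_j\subset C[0,T]$ such that $\mathbb P(\langle f^n,\phi_j\rangle\notin\mathcal C_j)\le2^{-j}\eta$ for all $n$. The set
$$\{f\in\mathcal X:\ \langle f,\phi_j\rangle\in\mathcal C_j\text{ for all }j\}$$
is closed and $d$-equicontinuous. It is therefore compact, by Arzelà–Ascoli. It contains $f^n$ with probability at least $1-\eta$.

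(ii) By (5), $\sup_t\mathbb EK(f_t)<\infty$, so $M^F(f)$ is defined almost surely. Fix $\delta>0$, take $\beta$ from Lemma 4, and put
$$\widetilde M_t(f)=\langle f_t-f_0,\phi\rangle-\int_0^t\beta(f_s)\,ds .$$
The map $\widetilde M:\mathcal X\to C[0,T]$ is continuous. So for every bounded Lipschitz function $\Psi$,
$$\mathbb E\Psi\big(f^n,\xi^n,\widetilde M(f^n)\big)\to\mathbb E\Psi\big(f,\xi,\widetilde M(f)\big).$$
By Lemma 4 and (6), with $C$ independent of $n$ and $\delta$,
$$\mathbb E\|M^{F_n}(f^n)-\widetilde M(f^n)\|_\infty\le C\big(\delta+\|F_n-F\|_1\big),\qquad \mathbb E\|M^F(f)-\widetilde M(f)\|_\infty\le C\delta .$$
Letting $n\to\infty$ and then $\delta\to0$ proves the claim. ∎

**Proof of Theorem 1.** Tightness is Proposition 5(i). Suppose $f^N\Rightarrow\bar f$ along a subsequence. The energy bounds pass to $\bar f$ by (5). For each $\phi$, Doob's inequality and (7) give
$$\mathbb E\|M^F(f^N)\|_\infty^2\le C\|Q_N\|_1\to0 .$$
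On the other hand, $M^F(f^N)\Rightarrow M^F(\bar f)$ by Proposition 5(ii). Hence $M^F(\bar f)=0$ almost surely.

The null set can be chosen independently of $\phi$. Indeed, for each integer $R$, the test functions supported in $\{|v|\le R\}$ form a separable space in the $C^2$ norm. On this space $\phi\mapsto M^F(\bar f)$ is linear and bounded, by the estimates in Lemma 3 and (6), whenever $\int_0^TK(\bar f_t)\,dt<\infty$. So countably many $\phi$ suffice. ∎

## 3. Proof of existence

Fix a smooth noise and Brownian motions $W=(W^k)$, and put $m=\|f_0\|_1$.

### 3.1 Smooth forces

**Lemma 6.** *Let $F$ be smooth. There are adapted volume-preserving diffeomorphisms $\Phi_t=(X_t,V_t)$ of $Z$, with $\Phi_0=\mathrm{id}$, such that*
$$dX_t=V_t\,dt,\qquad dV_t=\big(E_t(X_t)+JV_t\big)dt+\sum_k\sigma_k(X_t)\,dW^k_t, \tag{9}$$
*where $E_t=F*\rho_{f_t}$ and $f_t=f_0\circ\Phi_t^{-1}$. The process $f$ is a weak solution of (1), and $\int\sup_t|V_t|^2f_0\,dz$ has finite moments of all orders.*

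*Proof.* In this proof only, constants may depend on $F$ and on the noise.

The Fourier coefficients satisfy $\sum_k|\hat\sigma_k(l)|^2=\operatorname{tr}\hat Q(l)$, which decays rapidly in $l$. So $\sum_k\|\sigma_k\|_{H^4}^2<\infty$. Since $H^4(\mathbb T^3)\subset C^2$, the series $w_t=\sum_k\sigma_kW^k_t$ converges in $L^2(\Omega;C([0,T];C^2))$. For the same reason, $x\mapsto(\sigma_k(x))_k$ is Lipschitz with values in $\ell^2$.

*A given field.* Let $\mathcal E$ be the set of continuous adapted $C^1(\mathbb T^3;\mathbb R^3)$-valued processes $E$ with $\|E_t\|_{C^1}\le m\|F\|_{C^1}$. For $E\in\mathcal E$ we use the Doss–Sussmann type substitution $V=P+w_t(X)$. Solve, path by path, the ordinary differential equation
$$\dot X=P+w_t(X),\qquad \dot P=E_t(X)+\big(J-Dw_t(X)\big)\big(P+w_t(X)\big).$$
Its vector field is $C^1$ in $(X,P)$ and grows at most linearly. Its divergence is $\operatorname{div}w_t+\operatorname{tr}(J-Dw_t)=0$. By Liouville's theorem it generates a global, adapted flow of volume-preserving diffeomorphisms.

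Compose this flow with the volume-preserving shear $(x,p)\mapsto(x,p+w_t(x))$, and call the result $\Phi^E_t=(X^E_t,V^E_t)$. As $X$ is $C^1$ in time, integration by parts in the partial sums of $w$ gives, in the limit,
$$d\big(w_t(X_t)\big)=Dw_t(X_t)V_t\,dt+\sum_k\sigma_k(X_t)\,dW^k_t .$$
So $\Phi^E$ solves (9) for the given $E$.

The coefficients of (9) are uniformly Lipschitz. After lifting $X$ to $\mathbb R^3$, BDG and Gronwall give, uniformly in $z=(x,v)$ and in $E,E'\in\mathcal E$,
$$\mathbb E\sup_{t\le T}|V^E_t(z)|^q\le C_q(1+|v|)^q,\qquad \mathbb E\sup_{s\le t}|\Phi^E_s(z)-\Phi^{E'}_s(z)|^2\le C\int_0^t\mathbb E\|E_s-E'_s\|_\infty^2\,ds . \tag{10}$$

*The self-consistent field.* Define $\Gamma:\mathcal E\to\mathcal E$ by
$$(\Gamma E)_t(x)=\int F\big(x-X^E_t(z)\big)f_0(z)\,dz .$$
By (10) and the smoothness of $F$,
$$\mathbb E\sup_{s\le t}\|(\Gamma E-\Gamma E')_s\|_{C^1}^2\le C\int_0^t\mathbb E\|E_s-E_s'\|^2_{C^1}\,ds .$$
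The set $\mathcal E$ is closed in $L^2(\Omega;C([0,T];C^1))$, and some power of $\Gamma$ is a contraction on it. Let $E$ be the fixed point, $\Phi=\Phi^E$, and $f_t=f_0\circ\Phi_t^{-1}$.

Volume preservation gives
$$\|f_t\|_p=\|f_0\|_p,\qquad E_t=F*\rho_{f_t},\qquad\langle f_t,\phi\rangle=\int\phi(\Phi_t)f_0\,dz .$$
Apply Itô's formula to $\phi(\Phi_t(z))$. The second-order term is $\frac12Q(0):D_v^2\phi=\kappa\Delta_v\phi$. Integrating against $f_0\,dz$, by the stochastic Fubini theorem, gives (3). The moment bound follows from (10) and Minkowski's inequality. ∎

### 3.2 The energy bound

Let $G_n=G*\eta_n$, where $(\eta_n)$ is a smooth, even, nonnegative approximate identity. Then $F_n=\nabla G_n\to F$ in $L^1$. Let $f^n$ be the solution from Lemma 6 with force $F_n$. Dropping $n$ from the flow, put
$$K_t=K(f^n_t)=\int|V_t|^2f_0\,dz,$$
$$U_t=\langle\rho_{f^n_t},G_n*\rho_{f^n_t}\rangle=\iint G_n\big(X_t(z)-X_t(z')\big)f_0(z)f_0(z')\,dz\,dz' .$$

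Since $\nabla G_n$ is odd, $\dot U_t=2\int V_t\cdot E_t(X_t)f_0\,dz$. Apply Itô's formula to $|V_t|^2$, use $v\cdot Jv=0$, and integrate against $f_0\,dz$, which (10) justifies. This gives
$$K_t-U_t=K_0-U_0+6\kappa mt+L_t,\qquad L_t=2\sum_k\int_0^t\Big(\int V_s\cdot\sigma_k(X_s)f_0\,dz\Big)dW^k_s . \tag{11}$$
With $K^*=\sup_{t\le T}K_t$, Cauchy–Schwarz gives $[L]_T\le24\kappa mT\,K^*$.

Write $G=G'+G''$, with $G''$ bounded and $24\|f_0\|_3\|G'\|_{3/2}\le1$. Mollification increases neither norm. So Young's inequality and Lemma 3 give
$$|U_t|\le\|G'\|_{3/2}\|\rho_{f^n_t}\|_{3/2}^2+m^2\|G''\|_\infty\le\tfrac12K_t+C . \tag{12}$$
Hence $K^*\le C+2\sup_t|L_t|$. By BDG,
$$\|K^*\|_{L^q(\Omega)}\le C+C_q\|K^*\|_{L^q(\Omega)}^{1/2}.$$
The left side is finite by Lemma 6. Therefore
$$\sup_n\mathbb E\sup_{t\le T}K(f^n_t)^q\le C_q, \tag{13}$$
where $C_q$ depends only on $q,T,\kappa,f_0,G$.

### 3.3 Removing the mollifier

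By Proposition 5(i) and Prokhorov's theorem, a subsequence of $(f^n,W)$ converges in law in $\mathcal X\times C[0,T]^{\mathbb N}$. Denote the limit by $(f,W)$. By (5) and (13), $f$ satisfies the energy bound of Theorem 2. It remains to verify (3).

Fix $\phi$, and put $Y^k(g)=\langle A_g,\sigma_k\rangle$ and $\Sigma(g)=\sum_kY^k(g)^2$. Each $Y^k$ is continuous on $S$. So is $\Sigma$, because $|Y^k|\le C\|\sigma_k\|_2$ and $\sum_k\|\sigma_k\|_2^2=6\kappa$. Consider the processes
$$W^k_t,\quad W^k_tW^l_t-\delta_{kl}t,\quad M_t,\quad M_t^2-\int_0^t\Sigma(f_s)\,ds,\quad M_tW^k_t-\int_0^tY^k(f_s)\,ds . \tag{14}$$
Each is a continuous function of the triple $(f,W,M)$. Evaluated at $(f^n,W,M^{F_n}(f^n))$, they are martingales by (3). By (8) they are bounded in $L^2(\Omega)$ uniformly in $n$.

Let $\Theta$ be one of these processes, let $s<t$, and let $h$ be a bounded continuous function of $(f,W)|_{[0,s]}$. By Proposition 5(ii) and uniform integrability, the identity $\mathbb E[(\Theta_t-\Theta_s)h]=0$ passes to the limit. So with $M=M^F(f)$, the processes (14) are continuous martingales for the filtration generated by $(f,W)$, and hence for its usual augmentation.

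By Lévy's theorem, the $W^k$ are independent Brownian motions for this filtration. Put $I_t=\sum_k\int_0^tY^k(f_s)\,dW^k_s$. Then (14) gives
$$[M]_t=[M,I]_t=[I]_t=\int_0^t\Sigma(f_s)\,ds .$$
Thus $[M-I]=0$, so $M=I$. This is (3), and Theorem 2 is proved. ∎

## 4. Initial data in $L^2$

Flandoli and Luo remark that their $L^3$ assumption "looks a little strange". It is not needed for the Coulomb force.

**Corollary 7.** *In the Coulomb case, Theorems 1 and 2 hold for $0\le f_0\in L^1\cap L^2$ with $K(f_0)<\infty$, when $S$ is defined by the exponents $1\le p\le2$.*

*Proof.* The exponent $3$ entered only through Lemma 3. Repeat its proof with $a(x)=\|g(x,\cdot)\|_{L^2(\mathbb R^3)}$. We get $\|A_g\|_2\le C$, which suffices for (7) and for the velocity cutoff in Lemma 4.

We also get $\rho_g\le Cr^{3/2}a+r^{-2}e$ for all $r>0$. Hence $\rho_g\le Ca^{4/7}e^{3/7}$, and
$$\|\rho_g\|_{7/5}^2\le CK(g)^{6/7}\le C(1+K(g)).$$
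By Young's inequality, (6) holds with $\|F\|_{14/11}$ in place of $\|F\|_1$. Likewise, the conclusion of (12) holds when $G'$ is chosen small in $L^{7/4}$.

The Green function satisfies $\nabla G\in L^{14/11}$ and $G\in L^{7/4}$. Truncations and mollifications converge in these spaces, so the proofs apply with forces measured in $L^{14/11}$. ∎

## References

[1] A. A. Arsen'ev, *Global existence of a weak solution of Vlasov's system of equations*, USSR Comput. Math. Math. Phys. 15 (1975).

[2] C. Bardos and N. Besse, *Diffusion limit of the Vlasov equation in the weak turbulent regime*, J. Math. Phys. 62 (2021), 101505.

[3] J. Bedrossian and S. Papathanasiou, *The Vlasov–Poisson and Vlasov–Poisson–Fokker–Planck systems in stochastic electromagnetic fields: local well-posedness*, arXiv:2211.03336.

[4] M. Coghi and F. Flandoli, *Propagation of chaos for interacting particles subject to environmental noise*, Ann. Appl. Probab. 26 (2016), 1407–1442.

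[5] F. Flandoli and D. Luo, *A scaling limit for Vlasov equations with electrostatic fluctuations*, arXiv:2507.09922 (2025).

[6] L. Galeati, *On the convergence of stochastic transport equations to a deterministic parabolic one*, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020), 833–868.

[7] M. Hofmanová and J. Seidler, *On weak solutions of stochastic differential equations*, Stoch. Anal. Appl. 30 (2012), 100–121.

[8] E. Horst and R. Hunze, *Weak solutions of the initial value problem for the unmodified non-linear Vlasov equation*, Math. Methods Appl. Sci. 6 (1984), 262–279.
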